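\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of non-degeneracy]
{A short proof of the non-degeneracy of multi-bump solutions for the prescribed scalar curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-bubbling solutions found by Wei and Yan for
\[
-\Delta u=K(|y|)u^{\frac{N+2}{N-2}},\quad u>0\ \ \mbox{in}\ \R^N,\ \ \ u\in D^{1,2}(\R^N),
\]
where $N\ge5$. Guo, Musso, Peng and Yan proved that these solutions are non-degenerate in their symmetry class. We give a short proof of their theorem, which needs no Pohozaev identity, no Green's function and no derivative of $K$.
\end{abstract}

\maketitle

\section{Introduction}

In stereographic coordinates, prescribing a rotationally symmetric scalar curvature on $\mathbb S^N$ amounts to solving
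\begin{equation}\label{eq}
-\Delta u=K(|y|)u^{p},\quad u>0\ \ \mbox{in}\ \R^N,\ \ \ u\in D^{1,2}(\R^N),
\end{equation}
where $p=\frac{N+2}{N-2}$ and $K$ is positive and bounded. Wei and Yan \cite{WY} obtained infinitely many non-radial solutions when $K$ has a local maximum of the following type.

\smallskip
(K): For some $r_0>0$ and $c_0>0$,
\[
K(r)=1-c_0(r-r_0)^2+O(|r-r_0|^3)\quad\text{as } r\to r_0.
\]

To describe their solutions, recall that the bubbles
\[
U_{x,\mu}(y)=\frac{c_N\mu^{\frac{N-2}2}}{(1+\mu^2|y-x|^2)^{\frac{N-2}2}},\qquad c_N=\bigl(N(N-2)\bigr)^{\frac{N-2}4},
\]
solve $-\Delta u=u^p$. They will be placed at the points
\begin{equation}\label{xj}
x_j=\Bigl(r\cos\frac{2(j-1)\pi}k,\ r\sin\frac{2(j-1)\pi}k,\ 0\Bigr),\quad j=1,\cdots,k.
\end{equation}
Write $y=(y',y'')\in\R^2\times\R^{N-2}$. Let $H_s$ be the space of functions which are even in each of $y_2,\cdots,y_N$ and invariant under the rotation of $y'$ by the angle $\frac{2\pi}k$. We quote the existence result of \cite{WY} as it is recorded in \cite[Theorems A and B]{GMPY2}.

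\medskip
{\bf Theorem A.} {\it Let $N\ge5$ and let (K) hold. There are $\sigma>0$ and $\tau>\frac{N-4}{N-2}$ such that, for every large $k$, problem \eqref{eq} has a solution
\[
u_k=\sum_{j=1}^kU_{x_j,\mu_k}+\omega_k,\qquad \omega_k\in H_s\cap D^{1,2}(\R^N),
\]
where $\mu_k$ is comparable to $k^{\frac{N-2}{N-4}}$, the radius in \eqref{xj} is $r_k=r_0+O(\mu_k^{-1-\sigma})$, and
\[
|\omega_k(y)|\le\frac C{\mu_k^{1+\sigma}}\sum_{j=1}^k\frac{\mu_k^{\frac{N-2}2}}{(1+\mu_k|y-x_j|)^{\frac{N-2}2+\tau}}.
\]}

The linearization of \eqref{eq} at $u_k$ is
\[
L_k\xi=-\Delta\xi-pK(|y|)u_k^{p-1}\xi.
\]
Our purpose is to give a simple proof of the following theorem of Guo, Musso, Peng and Yan \cite[Theorem 1.1]{GMPY2}, which improved their earlier result in \cite{GMPY1}.

\begin{theorem}\label{main}
Let $N\ge5$, let (K) hold, and let $u_k$ be as in Theorem~A. For all large $k$, the only solution of $L_k\xi=0$ in $H_s\cap D^{1,2}(\R^N)$ is $\xi=0$.
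\end{theorem}

That $K$ is bounded and $k$ is large is understood in \cite{GMPY2} as well. There, Theorem~\ref{main} is applied to glue a second ring of bubbles to $u_k$ when $N\ge7$.

The proofs in \cite{GMPY1,GMPY2} rest on local Pohozaev identities, a method used for local uniqueness in \cite{DLY} and extended to higher order equations in \cite{GH}. In \cite{GMPY2}, sharp pointwise bounds for $u_k$ and $\xi$ are first obtained by iterating the Green representation. Both functions and their gradients are then expanded on a sphere around $x_1$. Finally, two Pohozaev identities are evaluated with the help of the balancing relation that determines $\mu_k$, and two explicit constants are found to be different.

We follow the older scheme of splitting off the approximate kernel and computing the quadratic form of $L_k$ on it. We refer to \cite{BLR,MM} for this scheme with a bounded number of bubbles, and to \cite{MW,LS} for rings of bubbles in the Yamabe equation. Two observations make it short in the present problem.

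First, by symmetry it suffices to work in one sector of angle $\frac{2\pi}k$. Since $N-2\ge3$, Hardy's inequality in the variable $y''$ alone holds in this sector, with a constant independent of $k$. So we can use $L^2$ estimates, and we need no pointwise information on $\xi$.

Second, we parametrize the bubble $U_{x,\lambda}$ by $t=\lambda^{-(N-2)}$. The leading term of the interaction energy, which is well known to be quadratic in $\lambda^{-\frac{N-2}2}$ (see \cite{BLR}), is then linear in $t$ and drops out of the Hessian. What is left is a diagonal matrix coming from $K$ and a single bubble. Thus we do not have to compute the strength of the interaction, or to know the balancing relation.

Besides Theorem~A, which specifies the solutions under study, and Hardy's inequality, the only result we quote is the non-degeneracy of one bubble \cite{R,BE}:
\begin{equation}\label{one}
\bigl\{\psi\in D^{1,2}(\R^N):-\Delta\psi=pU_{0,1}^{p-1}\psi\bigr\}
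=\operatorname{span}\Bigl\{\frac{\partial U_{0,\lambda}}{\partial\lambda}\Big|_{\lambda=1},\frac{\partial U_{0,1}}{\partial y_1},\cdots,\frac{\partial U_{0,1}}{\partial y_N}\Bigr\}.
\end{equation}

In section~2, we estimate the linearized operator on a complement of its approximate kernel. In section~3, we compute it on the approximate kernel and deduce Theorem~\ref{main}.

\section{The linearized operator in a sector}

We write $\mu=\mu_k$ and $\tau_0=\frac{N-4}{N-2}$. All constants $C,c>0$ are independent of $k$, and $o(\cdot)$ refers to $k\to\infty$. Put $u(y)=\mu^{-\frac{N-2}2}u_k(y/\mu)$ and $K_\mu(y)=K(|y|/\mu)$. Then $-\Delta u=K_\mu u^p$, and we have to show that
\[
L=-\Delta-pK_\mu u^{p-1}
\]
is injective on $H:=H_s\cap D^{1,2}(\R^N)$. From now on, $x_j$ denotes the point \eqref{xj} with $r=\mu r_k$, and $\rho_j=1+|y-x_j|$. By Theorem~A, $u=\sum_jU_{x_j,1}+\omega$ with $\omega\in H$ and
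\begin{equation}\label{hyp}
k\le C\mu^{\tau_0},\qquad |x_1|=\mu r_0+o(1),\qquad |\omega|\le o(\mu^{-1})\sum_{j=1}^k\rho_j^{-\frac{N-2}2-\tau}.
\end{equation}

We let the radius and the scale of the bubbles vary. For $(s,t)$ near $(0,1)$, set $\lambda=t^{-\frac1{N-2}}$, $e_j=x_j/|x_j|$, and
\[
U_j=U_{x_j+se_j,\lambda}=\frac{c_N\sqrt t}{\bigl(t^{\frac2{N-2}}+|y-x_j-se_j|^2\bigr)^{\frac{N-2}2}},\qquad
W=\sum_{j=1}^kU_j,\qquad V=\sum_{j=2}^kU_j.
\]
We also set $U=U_{se_1,\lambda}$, so that $U(z)=U_1(x_1+z)$ does not depend on $k$. The symbols $\partial_1=\frac\partial{\partial s}$, $\partial_2=\frac\partial{\partial t}$ and $\partial^\alpha$ always denote derivatives in the parameters. \emph{Unless stated otherwise, every expression is evaluated at $(s,t)=(0,1)$ after differentiation.} In particular, $u=W+\omega$. For $a,b\in\{1,2\}$, let
\[
\psi_a=\partial_aU,\qquad Z_a=\partial_aW\in H,\qquad Z_{ab}=\partial_a\partial_bW\in H.
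\]
The bracket in the denominator of $U_j$ is comparable to $\rho_j^2$, while its first and second derivatives are $O(\rho_j)$. Hence
\begin{equation}\label{der}
\partial^\alpha U_j=\bigl(\partial^\alpha\sqrt t+O(\rho_j^{-1})\bigr)U_j,\qquad|\alpha|\le2.
\end{equation}
It follows that $|Z_a|+|Z_{ab}|\le CW$.

We work in the sector
\[
\Omega=\bigl\{y\in\R^N:\ |y-x_1|<|y-x_j|,\ j=2,\cdots,k\bigr\},
\]
and we write $\rho=\rho_1$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$. Since $|x_2-x_1|\ge c\mu/k\to\infty$, any fixed ball $B_R(x_1)$ lies in $\Omega$ for large $k$.

The set $\Omega$ is the product of a planar sector and $\R^{N-2}$, and $\rho\ge|y''|$. Applying Hardy's inequality in $\R^{N-2}$ for each fixed $y'$ (this is the cylindrical Hardy inequality, cf.\ \cite{BT}), we get
\begin{equation}\label{hardy}
\|\phi/\rho\|\le\frac2{N-4}\|\nabla\phi\|,\qquad\phi\in D^{1,2}(\R^N).
\end{equation}
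For a function in $H_s$, the integral over $\Omega$ is $\frac1k$ times the integral over $\R^N$. So integration by parts in $\Omega$ produces no boundary terms:
\begin{equation}\label{parts}
-\int_\Omega f\Delta g=\int_\Omega\nabla f\cdot\nabla g,\qquad\text{if } f,g\in H \text{ and } \|\rho\Delta g\|<\infty.
\end{equation}

The first lemma follows by summing over the vertices, as in \cite{WY}.

\begin{lemma}\label{l-size}
We have $\|\omega/\rho\|=o(\mu^{-1})$. Moreover, there is $\theta>0$ such that in $\Omega$,
\[
V\le C\mu^{-2},\qquad W\le C\rho^{-2},\qquad W^p\le C\rho^{-N-\theta},\qquad(u+W)^{p-1}\le C\rho^{-2-\theta}.
\]
\end{lemma}

\begin{proof}
In $\Omega$ we have $\rho_{j+1}\ge\frac12|x_{j+1}-x_1|\ge c\frac\mu k\min\{j,k-j\}$ for $1\le j<k$. By \eqref{hyp},
\[
V\le C\sum_{j=2}^k\rho_j^{2-N}\le C\Bigl(\frac k\mu\Bigr)^{N-2}\le C\mu^{-2},\qquad
\sum_{j=1}^k\rho_j^{-\tau_0}\le1+C\Bigl(\frac k\mu\Bigr)^{\tau_0}k^{1-\tau_0}\le C.
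\]
Since also $\rho_j\ge\rho$ in $\Omega$, we obtain $\sum_j\rho_j^{-\beta}\le C\rho^{\tau_0-\beta}$ for $\beta\ge\tau_0$. Thus
\[
W\le C\rho^{-(N-2-\tau_0)},\qquad|\omega|\le o(\mu^{-1})\rho^{-\frac{N-2}2-(\tau-\tau_0)}.
\]
These bounds give the remaining assertions, because $\tau>\tau_0$, $(p-1)\frac{N-2}2=2$, and
\[
N-2-\tau_0>N-3\ge\max\Bigl\{2,\frac{N-2}2\Bigr\},\qquad
p(N-2-\tau_0)=N+\tau_0+\frac8{(N-2)^2}>N.\qedhere
\]
\end{proof}

In particular, using (K), \eqref{hyp} and \eqref{der}, we have, locally uniformly in $z\in\R^N$,
\begin{equation}\label{loc}
(K_\mu u^{p-1})(x_1+z)\to U^{p-1}(z),\qquad Z_a(x_1+z)\to\psi_a(z).
\end{equation}

\begin{lemma}\label{l-lin}
For large $k$, we have $\|\phi/\rho\|\le C\|\rho L\phi\|$ for every $\phi\in H$ satisfying
\begin{equation}\label{orth}
\int_{B_1(0)}\phi(x_1+z)\psi_a(z)\,dz=0,\qquad a=1,2.
\end{equation}
\end{lemma}

\begin{proof}
If not, along a sequence $k\to\infty$ there are $\phi=\phi_k\in H$ satisfying \eqref{orth}, with $\|\phi/\rho\|=1$ and $\|\rho L\phi\|\to0$. By \eqref{parts} and Lemma~\ref{l-size},
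\begin{equation}\label{energy}
\|\nabla\phi\|^2=p\int_\Omega K_\mu u^{p-1}\phi^2+\int_\Omega\phi L\phi\le C\int_\Omega\rho^{-2-\theta}\phi^2+o(1).
\end{equation}
So $\|\nabla\phi\|\le C$, and a subsequence of $\phi(x_1+\cdot)$ converges to some $\psi$, weakly in $H^1_{loc}(\R^N)$ and strongly in $L^2_{loc}(\R^N)$. Both $\nabla\psi$ and $\psi/(1+|z|)$ are in $L^2(\R^N)$, so $\psi\in D^{1,2}(\R^N)$. By \eqref{loc}, $-\Delta\psi=pU^{p-1}\psi$. Since $\psi$ is even in $z_2,\cdots,z_N$, \eqref{one} shows that it is a combination of $\psi_1$ and $\psi_2$. Then \eqref{orth} gives $\psi=0$.

Consequently, for every fixed $R>0$,
\[
\int_\Omega\rho^{-2-\theta}\phi^2\le\int_{B_R(x_1)}\phi^2+R^{-\theta}=o(1)+R^{-\theta}.
\]
Now \eqref{energy} yields $\|\nabla\phi\|\to0$, which contradicts \eqref{hardy}.
\end{proof}

\section{Proof of the non-degeneracy}

For all $(s,t)$ near $(0,1)$, we define the error
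\begin{equation}\label{defE}
E=\Delta W+K_\mu W^p=K_\mu W^p-\sum_{j=1}^kU_j^p.
\end{equation}
Let $h_k$ be the value of $\mu^2V(x_1)$ at $(s,t)=(0,1)$. By Lemma~\ref{l-size}, the numbers $h_k$ are bounded. We need nothing else about them.

\begin{lemma}\label{l-err}
Let $|\alpha|\le2$. Then
\begin{equation}\label{E1}
|\partial^\alpha E|\le C\mu^{-2}W^{p-1}\ \ \text{in}\ \Omega,\qquad\|\rho\,\partial^\alpha E\|=o(\mu^{-1}),
\end{equation}
and, for each fixed $z\in\R^N$,
\begin{equation}\label{E2}
\mu^2\partial^\alpha E(x_1+z)=\partial^\alpha\bigl(-c_0z_1^2U^p+p\,h_k\sqrt t\,U^{p-1}\bigr)(z)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $W=U_1+V$, we can write
\begin{equation}\label{split}
E=(K_\mu-1)W^p+pV\int_0^1(U_1+\eta V)^{p-1}\,d\eta-\sum_{j=2}^kU_j^p.
\end{equation}

{\it Proof of \eqref{E1}}. By \eqref{der}, each of the functions $f=U_j,\ V,\ W,\ U_1+\eta V$ satisfies $|\partial^\alpha f|\le Cf$ for all $|\alpha|\le2$, and hence $|\partial^\alpha(f^m)|\le Cf^m$ for $m=p-1,\,p$. As $\sum_{j\ge2}U_j^p\le V^p\le VW^{p-1}$, \eqref{split} gives
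\[
|\partial^\alpha E|\le C\bigl(|K_\mu-1|W+V\bigr)W^{p-1}.
\]
Since $K$ is bounded, (K) implies $|K(r)-1|\le C\min\{1,(r-r_0)^2\}$ for all $r\ge0$. So $|K_\mu-1|\le C\min\{1,\mu^{-2}\rho^2\}$ by \eqref{hyp}. Using $\rho^2W\le C$ and $V\le C\mu^{-2}$, we find
\[
|\partial^\alpha E|\le C\min\{W,\mu^{-2}\}W^{p-1}\quad\text{in }\Omega.
\]
This contains the first estimate. Together with $\rho^2W^{p-1}\le C$, it also gives
\[
\mu^2\rho^2|\partial^\alpha E|^2\le C\min\{W,\mu^{-2}\}W^{p-1}\le C\min\{\rho^{-N-\theta},\mu^{-2}\}.
\]
The integral of the last function tends to $0$ by dominated convergence.

{\it Proof of \eqref{E2}}. By \eqref{hyp}, $|x_1+z|-\mu r_0\to z_1$. So (K) gives
\[
\mu^2\bigl(K_\mu(x_1+z)-1\bigr)\to-c_0z_1^2.
\]
Uniformly in $j\ge2$, we have $|x_j-x_1|\to\infty$, and therefore $U_j(x_1+z)=(1+o(1))U_j(x_1)$. Summing \eqref{der} over $j\ge2$, we obtain
\[
\mu^2\partial^\alpha V(x_1+z)=h_k\,\partial^\alpha\sqrt t+o(1).
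\]
In particular, at the point $x_1+z$, both $W$ and $U_1+\eta V$ tend to $U(z)$ together with their parameter derivatives up to order two, uniformly in $\eta$. The last term of \eqref{split} and its derivatives are $O(V^p)=o(\mu^{-2})$. Now \eqref{E2} follows by differentiating \eqref{split}.
\end{proof}

We can now compute $L$ on the span of $Z_1$ and $Z_2$.

\begin{lemma}\label{l-mat}
For $a,b\in\{1,2\}$, we have
\[
\|\rho LZ_a\|=o(\mu^{-1}),\qquad\mu^2\int_\Omega Z_b\,LZ_a\to M_{ab},
\]
where $M$ is the invertible matrix
\[
M=\frac{2c_0}{p+1}\operatorname{diag}\Bigl(\int_{\R^N}U_{0,1}^{p+1},\ \ -\frac{N-4}{(N-2)^2}\int_{\R^N}z_1^2U_{0,1}^{p+1}\Bigr).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We estimate $LZ_a$. Let $R_m=u^m-W^m-mW^{m-1}\omega$. Then
\begin{equation}\label{taylor}
\begin{split}
W|u^{p-1}-W^{p-1}|&\le C(u+W)^{p-1}|\omega|,\\
W^2|R_{p-1}|+W|R_p|&\le C(u+W)^{p-1}\omega^2.
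\end{split}
\end{equation}
Indeed, where $|\omega|\le\frac12W$ this is Taylor's formula. Elsewhere $u+W\le5|\omega|$, and the left hand sides are at most $C(u+W)^p$ and $C(u+W)^{p+1}$ respectively.

Differentiating \eqref{defE} once, we get
\begin{equation}\label{LZ}
LZ_a=-\partial_aE-pK_\mu(u^{p-1}-W^{p-1})Z_a.
\end{equation}
By \eqref{taylor}, \eqref{E1} and Lemma~\ref{l-size}, $\|\rho LZ_a\|\le\|\rho\,\partial_aE\|+C\|\omega/\rho\|=o(\mu^{-1})$.

\smallskip
\textbf{Step 2.} We remove $\omega$ from the quadratic form. Differentiating \eqref{defE} twice, and using the equation for $u$, we have
\[
\begin{split}
-\Delta Z_{ab}&=pK_\mu W^{p-1}Z_{ab}+p(p-1)K_\mu W^{p-2}Z_aZ_b-\partial_a\partial_bE,\\
-\Delta\omega&=K_\mu(u^p-W^p)+E.
\end{split}
\]
Multiply \eqref{LZ} by $Z_b$, integrate, and add $\int_\Omega(Z_{ab}\Delta\omega-\omega\Delta Z_{ab})$, which is zero by \eqref{parts}. The result is
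\[
\int_\Omega Z_b\,LZ_a=-\int_\Omega\partial_a(E\,\partial_bW)-\int_\Omega\omega\,\partial_a\partial_bE-\int_\Omega K_\mu\bigl(pR_{p-1}Z_aZ_b+R_pZ_{ab}\bigr).
\]
By \eqref{taylor}, \eqref{E1} and Lemma~\ref{l-size}, the last two integrals are bounded in absolute value by
\[
\|\omega/\rho\|\,\|\rho\,\partial_a\partial_bE\|+C\|\omega/\rho\|^2=o(\mu^{-2}).
\]

\smallskip
\textbf{Step 3.} We pass to the limit in the remaining integral. By \eqref{E1},
\[
\mu^2|\partial_a(E\,\partial_bW)|\le CW^p\le C\rho^{-N-\theta}\quad\text{in }\Omega.
\]
Since $h_k$ is bounded, \eqref{E2} and dominated convergence in the variable $z=y-x_1$ give
\begin{equation}\label{limit}
\begin{split}
\mu^2\int_\Omega Z_b\,LZ_a&=\int_{\R^N}\partial_a\Bigl[\bigl(c_0z_1^2U^p-p\,h_k\sqrt t\,U^{p-1}\bigr)\partial_bU\Bigr]+o(1)\\
&=\frac{c_0}{p+1}\,\partial_a\partial_b\int_{\R^N}z_1^2U^{p+1}-h_k\,\partial_a\Bigl(\sqrt t\ \partial_b\int_{\R^N}U^p\Bigr)+o(1).
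\end{split}
\end{equation}
By translation and scaling, for all $(s,t)$,
\[
\int_{\R^N}U^p=\sqrt t\int_{\R^N}U_{0,1}^p,\qquad
\int_{\R^N}z_1^2U^{p+1}=s^2\int_{\R^N}U_{0,1}^{p+1}+t^{\frac2{N-2}}\int_{\R^N}z_1^2U_{0,1}^{p+1}.
\]
As $\sqrt t\,\partial_b\sqrt t$ is constant, the term containing $h_k$ in \eqref{limit} vanishes. The other term equals $M_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\xi\in H$ satisfy $L\xi=0$. By \eqref{loc}, the matrix with entries $\int_{B_1(0)}Z_b(x_1+z)\psi_a(z)\,dz$ tends to the Gram matrix of $\psi_1,\psi_2$ in $L^2(B_1(0))$, which is invertible. So for large $k$ we can write
\[
\xi=\gamma_1Z_1+\gamma_2Z_2+\phi,
\]
where $\gamma\in\R^2$ and $\phi\in H$ satisfies \eqref{orth}. Since $L\phi=-\gamma_1LZ_1-\gamma_2LZ_2$, Lemmas~\ref{l-lin} and \ref{l-mat} give
\begin{equation}\label{phi}
\|\phi/\rho\|\le o(\mu^{-1})|\gamma|.
\end{equation}
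Hence $|\int_\Omega\phi\,LZ_a|\le\|\phi/\rho\|\,\|\rho LZ_a\|\le o(\mu^{-2})|\gamma|$. Testing $L\xi=0$ with $Z_a$, and using \eqref{parts} and Lemma~\ref{l-mat}, we obtain
\[
0=\mu^2\int_\Omega\xi\,LZ_a=(M\gamma)_a+o(1)|\gamma|,\qquad a=1,2,
\]
where $o(1)$ is uniform in $\xi$. Since $M$ is invertible, $\gamma=0$ for large $k$. Then $\phi=0$ by \eqref{phi} and symmetry, and so $\xi=0$.
\end{proof}

\end{document}
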